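\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\partial}}
\newcommand{\al}{{\alpha}}
\newcommand{\si}{{\sigma}}
\newcommand{\la}{{\lambda}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rT}{{\rm T}}
\newcommand{\id}{{\rm id}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\less}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\lm}{\Lambda^{\rm max}}
\newcommand{\cH}{\check H}
\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
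\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{A global chart for Kuranishi atlases with trivial isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A Kuranishi structure, in the sense of Fukaya and Ono \cite{FO}, describes a compact moduli space $X$ locally as the zero set of a smooth map in finite dimensions. Its purpose is to provide a fundamental class when $X$ is singular. McDuff and Wehrheim organized such local descriptions into finite atlases. Their main result \cite[Theorem~B]{MW} attaches to each oriented, additive, weak Kuranishi atlas with trivial isotropy a cobordism class of manifolds and a rational \v{C}ech homology class on $X$, and shows that cobordant atlases give the same classes.

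The difficulty is that the domains of the charts have different dimensions, and that the space obtained by gluing them need not be Hausdorff or locally compact. The proof in \cite{MW} therefore shrinks the atlas to a tame one, metrizes the glued space, reduces the cover, and builds a perturbation by induction over the charts. Each step is then repeated for cobordisms.

This paper gives a proof that needs none of these steps. We pass directly from the atlas to a single smooth chart.

\MS\NI{\bf Theorem A.} {\it Let $\Kk$ be a weak Kuranishi atlas of dimension $d$, with trivial isotropy, on a compact metrizable space $X$. Then there are a smooth manifold $M$ of dimension $d+m$ and a smooth map $\si:M\to\R^m$ with $\si^{-1}(0)=X$. Near each point of $X$ they have the form
$$
M=\bigl\{(u,e)\in U_I\times\R^m \,\big|\, s_I(u)=\tau(u)e\bigr\},\qquad \si(u,e)=e,
$$
where $s_I:U_I\to E_I$ is a chart of $\Kk$ and $\tau(u):\R^m\to E_I$ is linear. An orientation of $\Kk$ induces one of $M$.}

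\MS
The theorem of McDuff and Wehrheim then follows by applying Sard's theorem to $\si$. We obtain it without the additivity hypothesis and with integer coefficients.

\MS\NI{\bf Theorem B.} {\it Suppose in addition that $\Kk$ is oriented.
\begin{enumerate}
\item[(i)] For a suitably small $M$, the fibers of $\si$ over small regular values are closed oriented $d$-manifolds. They define an oriented cobordism class $[\Kk]\in\Omega_d^{SO}$ and a class $[X]^\vir_\Kk\in\cH_d(X;\Z)$, both independent of all choices.
\item[(ii)] Oriented cobordant weak atlases on $X$ have the same two classes.
\item[(iii)] If $\Kk$ is additive, then $[\Kk]$ is the virtual moduli cycle of \cite{MW}, and the image of $[X]^\vir_\Kk$ in $\cH_d(X;\Q)$ is the virtual fundamental class of \cite{MW}.
\end{enumerate}}

\MS
The proof rests on one observation. We can select a chart at each $x\in X$ in such a way that the charts selected at nearby points map \emph{into} it. A bump function on the chart at $x$ then pulls back to all the charts that matter, so nothing ever has to be extended from a smaller chart to a larger one. These bump functions are used twice. They cut off the obstruction spaces, which gives the maps $\tau$ and hence local manifolds of one common dimension. They also give a Whitney embedding, after which $M$ is just a finite union of subsets of a Euclidean space. In particular $M$ is automatically Hausdorff.

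\MS\NI{\bf Organization:}
Section~\ref{s:def} fixes definitions and signs. Theorem~A is proved in Section~\ref{s:chart}, and parts (i) and (ii) of Theorem~B in Section~\ref{s:VFC}. This completes the proof of \cite[Theorem~B]{MW}. Apart from elementary point set and differential topology \cite{GP}, the only input is the continuity of \v{C}ech homology, stated in \eqref{eq:cech}. Section~\ref{s:comp} proves part (iii) and is not used elsewhere. It starts from the definition of the perturbations in \cite{MW}, and does not use the results proved there about their zero sets.

\MS\NI{\bf Relation to other constructions:}
The argument of \cite{MW} was reorganized in \cite{MWtop,MWfund} and extended to nontrivial isotropy in \cite{MWiso}. A shrinking theorem that yields the Hausdorff property for good coordinate systems is given in \cite{FOOOs}.

The closest earlier work is McDuff's paper \cite{M}, which also obtains the virtual class from one map $M\to E$ to a vector space. It allows isotropy and charts that are not smooth. However, it begins with a tame shrinking and a reduction, and then glues thickened charts by means of compatible collars and Pardon's deformation to the normal cone. It also outlines a much shorter construction by cutoff functions when $X$ lies in an ambient polyfold. Stabilizing by cut off obstruction spaces in an ambient space is an older idea; see \cite{R,Si}. The point of Theorem~A is that this short construction needs no ambient space.

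Embedding in Euclidean space as a route to a global zero set and a cobordism class is the method of Spivak \cite{Sp} for derived manifolds and of Joyce \cite{Jd} for d-manifolds. Joyce also converts Kuranishi atlases into derived spaces \cite{JK}. So the existence of some global presentation, with a possibly nontrivial obstruction bundle, is known through those theories. Pardon \cite{P} constructs the homology class of an implicit atlas by homotopy sheaves. The name ``global chart'' is taken from \cite{AMS}, where such charts are built from the geometry of holomorphic curves.

Finally, our selection of a chart at each point is the one used to pass from an atlas to a Kuranishi structure in \cite[\S6.1]{MW}, following \cite{FO}. Our functions are a version, for germs, of the strongly smooth maps of \cite{FOOO}, where finite dimensional families of perturbations also appear. What we add is the direct combination of these ideas in Section~\ref{s:chart}, which uses neither a virtual neighbourhood nor derived geometry. We do not treat nontrivial isotropy, or the analytic construction of atlases outlined in \cite[\S4]{MW}.

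\section{Kuranishi atlases, orientations and cobordisms}\label{s:def}

\subsection{Determinant lines}\label{ss:det}

For a linear map $D:V\to W$ of finite dimensional real vector spaces put
$$
\la(D):=\lm V\otimes(\lm W)^*.
$$
An {\bf extension} from $D$ to $D':V'\to W'$ is a pair of linear injections $a:V\to V'$, $b:W\to W'$ with $D'a=bD$, such that the induced map $V'/aV\to W'/bW$ is an isomorphism. By the snake lemma, the last condition says that $a$ and $b$ identify the kernels and the cokernels of $D$ and $D'$. An extension induces the isomorphism
\begin{equation}\label{eq:ext}
\la(D)\to\la(D'),\qquad v\otimes w^*\mapsto (av\wedge n)\otimes(bw\wedge D'n)^*.
\end{equation}
Here $w^*$ is dual to the nonzero element $w\in\lm W$, and $n=n_1\wedge\dots\wedge n_r$, where the $n_i\in V'$ lift a basis of $V'/aV$. Changing the lifts alters neither wedge product, and changing the basis multiplies both by the same number. So \eqref{eq:ext} depends only on $a$, $b$ and the induced map of quotients. The formula also shows that it respects composition of extensions and is continuous in continuous families.

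If $D$ is surjective, it is an extension of $\ker D\to 0$, so that $\la(D)\cong\lm\ker D$. We use this to orient regular fibers.

\begin{lemma}\label{le:bdy}
Let $N$ be a manifold with boundary $\p^0N\sqcup\p^1N$, let $g:N\to\R^m$ be smooth, and let $o$ be an orientation of the line bundle $\la(\rd g)$. Orient $\la(\rd(g|_{\p^\al N}))$ by $o^\al$, where $o=v\wedge o^\al$ for a vector $v$ that points inward if $\al=0$ and outward if $\al=1$. If $e$ is a regular value of $g$ and of $g|_{\p N}$, then $g^{-1}(e)$ has oriented boundary $Z^1-Z^0$, where $Z^\al=(g|_{\p^\al N})^{-1}(e)$.
\end{lemma}

\begin{proof}
Choose $v$ tangent to $g^{-1}(e)$, and choose the $n_i$ in \eqref{eq:ext} tangent to $\p N$. Wedging with $v$ on the left commutes with wedging with $n$ on the right. Hence the orientation of $g^{-1}(e)$ is $v$ followed by that of $Z^\al$.
\end{proof}

\subsection{Atlases and cobordisms}\label{ss:atlas}

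Let $X$ be compact and metrizable. A {\bf chart} of dimension $d$ consists of a smooth manifold $U$, a vector space $E$ with $\dim U-\dim E=d$, a smooth map $s:U\to E$, and a homeomorphism from $s^{-1}(0)$ to an open set $F\subset X$, the {\bf footprint}. We always identify $s^{-1}(0)$ with $F$. Thus $F$ is open in $X$ and closed in $U$.

The following definition lists the properties of a weak Kuranishi atlas that we use.

\begin{defn}\label{def:atlas}
An {\bf atlas} $\Kk$ of dimension $d$ on $X$ consists of $d$-dimensional charts $(U_I,E_I,s_I)$, indexed by a finite collection $\Ii$ of finite sets, whose footprints $F_I$ cover $X$, together with coordinate changes as follows.
\begin{enumerate}
\item[(A1)] If $F_I\cap F_J\neq\emptyset$, then $I\cup J\in\Ii$ and $F_I\cap F_J\subset F_{I\cup J}$.
\item[(A2)] If $I\subset J$ and $F_I\cap F_J\ne\emptyset$, there are an open neighbourhood $U_{IJ}\subset U_I$ of $F_I\cap F_J$, a smooth embedding $\phi_{IJ}:U_{IJ}\to U_J$ that is the identity on $F_I\cap F_J$, and a linear injection $\hphi_{IJ}:E_I\to E_J$, with $s_J\circ\phi_{IJ}=\hphi_{IJ}\circ s_I$. At each $x\in F_I\cap F_J$, the pair $(\rd_x\phi_{IJ},\hphi_{IJ})$ is an extension from $\rd_xs_I$ to $\rd_xs_J$. For $I=J$ these maps are identities.
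\item[(A3)] If $I\subset J\subset K$ and $x\in F_I\cap F_J\cap F_K$, then $\hphi_{JK}\circ\hphi_{IJ}=\hphi_{IK}$, and $\phi_{JK}\circ\phi_{IJ}=\phi_{IK}$ near $x$ in $U_I$.
\end{enumerate}
An {\bf orientation} of $\Kk$ consists of orientations $o_I$ of the line bundles $\la(\rd s_I)|_{F_I}$ that are preserved by the extensions in (A2).
\end{defn}

A {\bf weak Kuranishi atlas} \cite[\S6.2]{MW} is an atlas in this sense. There $F_I=\bigcap_{i\in I}F_i$ for an open cover $F_1,\dots,F_N$, and $\Ii$ consists of the nonempty sets $I$ with $F_I\ne\emptyset$; this gives (A1). The last requirement in (A2) is the index condition, which \cite{MW} imposes on all of $U_{IJ}$. The weak cocycle condition asks for the identities of (A3) on the open set $U_{IK}\cap\phi_{IJ}^{-1}(U_{JK})$, which contains $F_K$. Such an atlas is {\bf additive} if $E_I=\bigoplus_{i\in I}\hphi_{iI}(E_i)$ for all $I$.

\begin{defn}\label{def:cob}
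Let $Y$ be compact and metrizable, with disjoint closed subsets $X^0,X^1$. A {\bf cobordism} on $Y$ is an atlas $\Kk$ whose domains have boundaries $\p^0U_I\sqcup\p^1U_I$ with $F_I\cap\p^\al U_I=F_I\cap X^\al$, and collars $\p^0U_I\times[0,\varepsilon)$ and $\p^1U_I\times(1-\varepsilon,1]$ with second coordinate $t$. Near the points of $X^0\cup X^1$ we require each $s_I$ to be independent of $t$, and each $\phi_{IJ}$ to be the product of a map of boundaries with the identity in $t$.

Restriction to the $\p^\al U_I$ gives atlases $\p^\al\Kk$ on $X^\al$. An orientation of $\Kk$ orients them by the rule $o_I=\p_t\wedge o_I^\al$.
\end{defn}

The weak Kuranishi cobordisms of \cite[\S6.4]{MW} are cobordisms with $Y=X\times[0,1]$ and $X^\al=X\times\{\al\}$. Two oriented atlases on $X$ are {\bf oriented cobordant} if, up to relabelling, they are the two ends of an oriented cobordism on $X\times[0,1]$. For example, $\Kk\times[0,1]$ with the orientations $\p_t\wedge o_I$ joins $\Kk$ to itself.

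\begin{rmk}\label{rmk:or}
In \cite[\S7.4]{MW}, orientations are phrased in terms of the lines $\det D=\lm\ker D\otimes(\lm\coker D)^*$ for $D=\rd_us_I$. If $H$ is a complement of $\im D$, then $D$ is an extension of the zero map $\ker D\to H$, so \eqref{eq:ext} identifies $\det D$ with $\la(D)$. This is the inverse of the contraction map of \cite{MW}. Given a volume element of $E_I$, that map is one of the trivializations that define the bundle $\det(\rd s_I)$. Since \eqref{eq:ext} respects composition, it corresponds under this identification to the map induced on kernels and cokernels. The identification also commutes with wedging by $\p_t$ on the left. Hence orientations and boundary orientations in the sense of \cite{MW} give ones in our sense. They are moreover defined on all of $U_I$ and compatible on all of $U_{IJ}$.
\end{rmk}

\section{From a Kuranishi atlas to a global chart}\label{s:chart}

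Throughout this section, $\Kk$ is an atlas or a cobordism of dimension $d$ on $X$.

\subsection{Functions and sections}\label{ss:fun}

A {\bf compact cover} is a family $Q=(Q_I)_{I\in\Ii}$ of compact, possibly empty, sets $Q_I\subset F_I$ whose interiors cover $X$. Such families exist because $X$ is compact Hausdorff. Fix one, and for $x\in X$ put
$$
I(x):=\bigcup_{I:\,x\in Q_I}I,\qquad\qquad G_x:=F_{I(x)}\less\bigcup_{I:\,x\notin Q_I}Q_I .
$$
By (A1) we have $I(x)\in\Ii$ and $x\in F_{I(x)}$. So $G_x$ is an open neighbourhood of $x$, and
\begin{equation}\label{eq:usc}
y\in G_x\quad\Longrightarrow\quad I(y)\subset I(x).
\end{equation}
Write $(U_x,E_x,s_x)$ for the chart with index $I(x)$. For $y\in G_x$ write $\phi_{yx},\hphi_{yx}$ for the coordinate change from $I(y)$ to $I(x)$. The map $\phi_{yx}$ is defined near $y$ in $U_y$, and $\phi_{yx}(y)=y$.

\begin{defn}\label{def:fun}
A {\bf function} $f$ assigns to each $x\in X$ a germ at $x$ of a smooth map $f_x:U_x\to\R$. A {\bf section} $\nu$ assigns to each $x\in X$ a germ at $x$ of a smooth map $\nu_x:U_x\to E_x$. In both cases we require, for each $x$ and a representative of the germ at $x$, that
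$$
f_y=f_x\circ\phi_{yx},\qquad\text{respectively}\qquad \hphi_{yx}\circ\nu_y=\nu_x\circ\phi_{yx},
$$
as germs at $y$, for all $y\in X$ sufficiently close to $x$.
\end{defn}

These conditions are local on $X$ and do not depend on the representative. For a function $f$, the map $x\mapsto f(x):=f_x(x)$ is continuous on $X$, since it agrees with $f_x$ near $x$. We use only ordinary germs of maps on fixed manifolds, so the problems with germs of charts described in \cite[\S2.5]{MW} do not arise.

\begin{lemma}\label{le:bump}
Let $O\subset X$ be an open neighbourhood of $x$, and let $g$ be a germ at $x$ of a smooth map $U_x\to\R$. There is a function $f$ with $f_x=g$, and with $f_y=0$ for all $y$ outside a compact subset of $O$.
\end{lemma}

\begin{proof}
Represent $g$ by a smooth map on $U_x$ whose support is compact and so small that the compact set $L:=\supp g\cap F_{I(x)}$ lies in $O\cap G_x$. Put
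$$
f_y:=g\circ\phi_{yx}\quad\text{for } y\in G_x,\qquad\qquad f_y:=0\quad\text{for } y\in X\less L .
$$
The two open sets cover $X$. On their intersection the formulas agree, because there $g$ vanishes near $\phi_{yx}(y)=y$. If $y\in G_x$ and $z\in G_x\cap G_y$, then $\phi_{yx}\circ\phi_{zy}=\phi_{zx}$ near $z$ by \eqref{eq:usc} and (A3). So $f$ satisfies Definition~\ref{def:fun} on $G_x$, and it does so trivially on $X\less L$.
\end{proof}

\begin{lemma}\label{le:data}
There are finite tuples of functions $f=(f^1,\dots,f^n)$ and of sections $\tau=(\tau^1,\dots,\tau^m)$ such that
\begin{enumerate}
\item[(i)] $f:X\to\R^n$ is injective, and each $f_x$ is an immersion at $x$;
\item[(ii)] for each $x$, the vectors $\tau^j_x(x)$ together with $\im\rd_xs_x$ span $E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:bump} to the members of a coordinate system on $U_x$ at $x$. Since the $\phi_{yx}$ are embeddings, the resulting functions form an immersion at every point of an open neighbourhood $O_x\subset X$ of $x$, and they separate the points of $O_x$. Take these functions for finitely many $O_x$ that cover $X$. The pairs of points that lie in no common one of these sets form a compact subset of $X\times X$ disjoint from the diagonal. By Lemma~\ref{le:bump} each such pair is separated by a function, which then separates all nearby pairs. So finitely many further functions give (i).

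For (ii), given $x$, choose $I$ with $x\in\intr Q_I$. Choose a function $\rho$ with $\rho(x)=1$ whose germs vanish outside a compact subset of $\intr Q_I$. For $y\in Q_I$ we have $I\subset I(y)$. So each $w\in E_I$ defines germs
$$
\nu_y:=\rho_y\cdot\hphi_{I\,I(y)}(w)\quad\text{for } y\in\intr Q_I,\qquad\qquad \nu_y:=0\quad\text{otherwise},
$$
and these form a section by (A3). By (A2) we have $E_y=\im\rd_ys_y+\hphi_{I\,I(y)}(E_I)$. Hence the sections given by a basis of $E_I$ satisfy (ii) on the open set where $\rho\neq0$. Finitely many such sets cover $X$.
\end{proof}

We call a triple $(Q,f,\tau)$ as in Lemma~\ref{le:data} a choice of {\bf auxiliary data}. We regard $\tau_x(u)$ as a linear map $\R^m\to E_x$. Since $X$ is compact, $x\mapsto(f(x),0)$ is a topological embedding, and we use it to identify $X$ with a subset of $\R^n\times\R^m$.

If $\Kk$ is a cobordism, then auxiliary data restrict to auxiliary data for $\p^\al\Kk$. Indeed, (ii) is preserved because $\rd_xs_x(\p_t)=0$.

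\subsection{Construction of the global chart}\label{ss:glob}

For each $x$, choose representatives of $f_x$ and $\tau_x$ on an open neighbourhood $P_x\subset U_x$ of $x$ on which $f_x$ is an embedding. On $P_x\times\R^m$ define
$$
S_x(u,e):=s_x(u)-\tau_x(u)e,\qquad\qquad j_x(u,e):=(f_x(u),e).
$$
Let $M_x$ be the set of regular zeros of $S_x$. At a boundary point, regular means that the restriction of $S_x$ to the boundary is a submersion. Then $M_x$ is open in $S_x^{-1}(0)$, is a manifold of dimension $d+m$ transverse to the boundary, and contains $(x,0)$ by Lemma~\ref{le:data}~(ii).

\begin{prop}\label{prop:glob}
There is a submanifold $M\subset\R^n\times\R^m$ containing $X$ such that
\begin{enumerate}
\item[(i)] for each $x\in X$, the map $j_x$ is a diffeomorphism from a neighbourhood of $(x,0)$ in $M_x$ to a neighbourhood of $x$ in $M$;
\item[(ii)] the projection $\si:M\to\R^m$ has zero set $X$.
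\end{enumerate}
Near $X$ it is determined by the auxiliary data. If $\Kk$ is an atlas, then $M$ has no boundary. If $\Kk$ is a cobordism, we can arrange that $\p M=M^0\sqcup M^1$, where $M^\al$ satisfies (i) and (ii) for $\p^\al\Kk$ with the restricted data.
\end{prop}

\begin{proof}
Since $j_x$ is an embedding, $N_x:=j_x(M_x)$ is a submanifold. We claim that for all $y\in X$ close to $x$,
\begin{equation}\label{eq:germ}
N_x\ \text{and}\ N_y\ \text{coincide in a neighbourhood of}\ y\ \text{in}\ \R^n\times\R^m .
\end{equation}
For such $y$ we have $(y,0)\in M_x$, and near $(y,0)$ the embedding $\Phi:=\phi_{yx}\times\id$ satisfies
$$
S_x\circ\Phi=\hphi_{yx}\circ S_y,\qquad\qquad j_x\circ\Phi=j_y .
$$
By the first identity, $\Phi$ embeds a neighbourhood of $(y,0)$ in $M_y$ into $M_x$. These manifolds have the same dimension, and if $y$ is a boundary point then $\Phi$ preserves $t$. So $\Phi$ is a local diffeomorphism from $M_y$ to $M_x$ at $(y,0)$. The second identity now gives \eqref{eq:germ}, because $j_x$ and $j_y$ are homeomorphisms onto their images.

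Choose an open ball $B_x\subset\R^n\times\R^m$ about $x$ such that \eqref{eq:germ} holds for all $y\in X\cap\ov{B_x}$. Cover $X$ by finitely many of these balls $B_{x_1},\dots,B_{x_r}$, and put
$$
N:=\bigcup_{a=1}^r\ N_{x_a}\cap B_{x_a}.
$$
Consider this union near a point $y\in X$. The terms with $y\notin\ov{B_{x_a}}$ are empty there. By \eqref{eq:germ} the other terms are contained in $N_y$ there, with equality when $y\in B_{x_a}$. Hence $N$ coincides with $N_y$ near $y$.

Further, $S_y(u,0)=s_y(u)$, and $j_y(z,0)=(f(z),0)$ for $z\in X$ close to $y$. So $N_y\cap(\R^n\times\{0\})$ coincides with $X$ near $y$. The intersection $M$ of $N$ with a small open neighbourhood of $X$ therefore satisfies (i) and (ii). Condition (i) determines $M$ near each point of $X$.

For a cobordism, (i) shows that $\p M$ meets $X$ exactly in $X^0\sqcup X^1$, and that near $X^\al$ it satisfies (i) and (ii) for $\p^\al\Kk$. Choose disjoint open neighbourhoods $M^\al\subset\p M$ of the sets $X^\al$, and remove the closed set $\p M\less(M^0\cup M^1)$ from $M$.
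\end{proof}

We call $(M,\si)$ the {\bf global chart} of the auxiliary data. We will freely replace $M$ by smaller open neighbourhoods of $X$.

\subsection{Orientation of the global chart}\label{ss:or}

Suppose that $\Kk$ is oriented. For $x\in X$ define
$$
D_x:\rT_xU_x\oplus\R^m\to E_x\oplus\R^m,\qquad (\xi,e)\mapsto\bigl(\rd_xs_x(\xi)-\tau_x(x)e,\ e\bigr).
$$
The first component of $D_x$ is surjective, and $\rd j_x$ identifies its kernel with $\rT_xM$. So there are extensions
\begin{equation}\label{eq:zig}
\rd_xs_x\ \longrightarrow\ D_x\ \longleftarrow\ \rd_x\si .
\end{equation}
The left one consists of the inclusions of $\rT_xU_x$ and $E_x$, and the right one of the inclusions of $\rT_xM$ and $\R^m$. They carry $o_{I(x)}$ to an orientation of $\la(\rd_x\si)$, which is the same as an orientation of $\rT_xM$.

\begin{lemma}\label{le:or}
These orientations extend to an orientation of a neighbourhood of $X$ in $M$. Any two such extensions agree near $X$.
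\end{lemma}

\begin{proof}
Fix $x$. For $y\in X$ close to $x$, let $D_{x,y}$ be given by the formula for $D_x$, with $\rd_ys_x$ and $\tau_x(y)$ in place of $\rd_xs_x$ and $\tau_x(x)$. The coordinate change from $I(y)$ to $I(x)$ gives a commutative diagram of extensions
$$
\begin{CD}
\rd_ys_y @>>> D_y @<<< \rd_y\si\\
@VVV @VVV @|\\
\rd_ys_x @>>> D_{x,y} @<<< \rd_y\si .
\end{CD}
$$
The left vertical arrow preserves orientations. So the orientation of $\la(\rd_y\si)$ is also given by the bottom row, which is continuous in $y$. Thus we have an orientation of $\la(\rd\si)|_X$. Represent it by a nowhere zero continuous section. By Tietze's theorem and a partition of unity this section extends over $M$, and the extension is nonzero near $X$. Uniqueness holds because the set where two orientations agree is open.
\end{proof}

Lemma~\ref{le:data}, Proposition~\ref{prop:glob} and Lemma~\ref{le:or} together prove Theorem~A.

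\section{The virtual moduli cycle and fundamental class}\label{s:VFC}

\subsection{The classes of a global chart}\label{ss:class}

We use \v{C}ech homology with integer coefficients. It is a functor, it agrees with singular homology on compact smooth manifolds with or without boundary, and it is continuous \cite[Ch.~X, Theorem~3.1]{ES}: for a nested family of compact Hausdorff spaces $W_r$, the inclusions induce an isomorphism
\begin{equation}\label{eq:cech}
\cH_d\bigl({\textstyle\bigcap_r}W_r\bigr)\ \cong\ \varprojlim\,\cH_d(W_r).
\end{equation}
The exactness axiom, which can fail over $\Z$, is not needed.

Let $(M,\si)$ be a global chart of an oriented atlas or cobordism on $X$. Choose a precompact open neighbourhood $M'\subset M$ of $X$, and an open ball $B\subset\R^m$ about $0$ that misses the compact set $\si(\ov{M'}\less M')$. Replacing $M$ by $M'\cap\si^{-1}(B)$, we may assume that
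$$
\si:M\to B\quad\text{is proper.}
$$
Then for small $r>0$ the sets $W_r:=\{|\si|\le r\}$ are compact neighbourhoods of $X$. Their intersection is $X$, so every neighbourhood of $X$ contains one of them.

Now let $\Kk$ be an atlas of dimension $d$. By Sard's theorem $\si$ has regular values $e$ with $|e|<r$. Each fiber $Z_e:=\si^{-1}(e)\subset W_r$ over such a value is a closed oriented $d$-manifold, possibly empty. Two such values $e_0,e_1$ are joined by a smooth path $\gamma$ in $\{|e|<r\}$ that is transverse to $\si$. By Lemma~\ref{le:bdy}, the compact manifold
$$
\bigl\{(p,t)\in M\times[0,1]\,\big|\,\si(p)=\gamma(t)\bigr\}
$$
is an oriented cobordism from $Z_{e_0}$ to $Z_{e_1}$, and it projects to $W_r$. So neither the cobordism class of $Z_e$ nor its class $[Z_e]\in\cH_d(W_r)$ depends on $e$. In particular, these homology classes are compatible as $r$ decreases.

\begin{defn}\label{def:class}
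The {\bf virtual moduli cycle} $[\Kk]\in\Omega^{SO}_d$ is the cobordism class of $Z_e$. The {\bf virtual fundamental class} $[X]^\vir_\Kk\in\cH_d(X)$ is the unique class, given by \eqref{eq:cech}, whose image in $\cH_d(W_r)$ is $[Z_e]$ for all small $r$ and all regular values $e$ with $|e|<r$.
\end{defn}

Shrinking $M$ does not change $W_r$ for small $r$. Hence both classes depend at most on the auxiliary data.

\subsection{Independence of choices and cobordism invariance}\label{ss:inv}

\begin{lemma}\label{le:stab}
For a fixed compact cover $Q$, the classes of Definition~\ref{def:class} do not depend on $f$ and $\tau$.
\end{lemma}

\begin{proof}
Any two choices can be concatenated. So it suffices to compare $(f,\tau)$ with a choice $(f',\tau')$ obtained by inserting further components. Then $\R^m$ is a coordinate subspace of $\R^{m'}$, and near $(x,0)$ we have $M_x=M'_x\cap(U_x\times\R^m)$.

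Since $\tau$ alone satisfies Lemma~\ref{le:data}~(ii), the map $\si'$ is transverse to $\R^m$ along $X$, and hence near $X$. By Proposition~\ref{prop:glob}~(i), forgetting the extra components of $f'$ is a local diffeomorphism from $(\si')^{-1}(\R^m)$ to $M$ near $X$. It is injective on the compact set $X$, and therefore on a neighbourhood of $X$. So after shrinking we may identify
$$
M=(\si')^{-1}(\R^m),\qquad\qquad\si=\si'|_M .
$$
By transversality, the inclusions form an extension $\rd_p\si\to\rd_p\si'$ at each $p\in M$. For $p=x\in X$ it fits into a commutative diagram of extensions with the two versions of \eqref{eq:zig}, the identity of $\rd_xs_x$, and the inclusion $D_x\to D'_x$. So it preserves orientations along $X$, and hence near $X$. Thus each small regular value of $\si$ is a regular value of $\si'$ with the same oriented fiber. Since $W_r\subset W'_r$ for small $r$, both classes agree.
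\end{proof}

\begin{prop}\label{prop:cob}
Let $\Kk$ be an oriented cobordism of dimension $d+1$ on $Y$, with ends $\Kk^\al:=\p^\al\Kk$ on $X^\al$. Compute the classes of $\Kk^\al$ from any compact covers $Q^\al$. Then $[\Kk^0]=[\Kk^1]$, and $[X^0]^\vir_{\Kk^0}$ and $[X^1]^\vir_{\Kk^1}$ have the same image in $\cH_d(Y)$.
\end{prop}

\begin{proof}
We first extend the covers. Each $y\in Y$ has, for some $I$, a compact neighbourhood $L\subset F_I$ with $L\cap X^\al\subset Q_I^\al$ for $\al=0,1$. Indeed, if $y\in X^\al$, take $I$ such that $Q^\al_I$ is a neighbourhood of $y$ in $X^\al$, and take $L$ small. Otherwise take $L$ disjoint from $X^0\cup X^1$. Choose finitely many such $L$ whose interiors cover $Y$. Let $Q_I$ be the union of $Q^0_I$, $Q^1_I$ and the chosen sets with index $I$. Then $Q$ is a compact cover with $Q_I\cap X^\al=Q_I^\al$.

Complete $Q$ to auxiliary data in any way, and let $(M,\si)$ be the global chart, with $\si$ proper. By Proposition~\ref{prop:glob}, its boundary consists of global charts $M^\al$ for $\Kk^\al$ with the covers $Q^\al$. By Lemma~\ref{le:stab} we may use these to compute the classes of $\Kk^\al$.

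At $x\in X^\al$, each of the three maps in \eqref{eq:zig} arises from the corresponding map for $\Kk^\al$ by adding to its source a summand $\R\p_t$ on which it vanishes. So the orientation of $M$ at $x$ is $\p_t$ followed by that of $M^\al$. The orientations of $M$ and $M^\al$ are therefore related as in Lemma~\ref{le:bdy} along $X^\al$, and hence on $W_r\cap M^\al$ for small $r$.

Let $e$ be a regular value of both $\si$ and $\si|_{\p M}$ with $|e|<r$. Then $\si^{-1}(e)\subset W_r$ is a compact oriented cobordism between the fibers in $M^0$ and $M^1$. This proves that $[\Kk^0]=[\Kk^1]$, and that the two homology classes have the same image in $\cH_d(W_r)$ for all small $r$. Since $\bigcap_rW_r=Y$, the claim follows from \eqref{eq:cech}.
\end{proof}

\begin{proof}[Proof of Theorem B, parts (i) and (ii)]
If $Y=X\times[0,1]$, then pushing forward by the projection $Y\to X$ turns the last assertion of Proposition~\ref{prop:cob} into $[X]^\vir_{\Kk^0}=[X]^\vir_{\Kk^1}$. Applied to $\Kk\times[0,1]$, the proposition thus shows that both classes are independent of $Q$. With Lemma~\ref{le:stab} this proves (i). Applied to an arbitrary oriented cobordism on $X\times[0,1]$, it proves (ii).
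\end{proof}

\begin{rmk}\label{rmk:norm}
(i) Let $\Kk'$ be an atlas on $X$ obtained by restricting the charts and coordinate changes of $\Kk$ to open subsets. Auxiliary data for $\Kk'$ are also auxiliary data for $\Kk$, with the same global chart. So $\Kk'$ and $\Kk$ have the same classes.

(ii) If every $s_I$ is transverse to $0$, we may take $m=0$. Then $M=X$ is a closed manifold, oriented as in Section~\ref{ss:det}, and our classes are its cobordism class and its fundamental class.
\end{rmk}

\section{Comparison with perturbed zero sets}\label{s:comp}

\subsection{The perturbations of McDuff and Wehrheim}\label{ss:pert}

The classes of \cite[\S7.5]{MW} are defined by passing to a tame shrinking with an admissible metric, and taking the zero sets of strongly adapted perturbations. By Remark~\ref{rmk:norm}~(i) the shrinking does not affect our classes. So let $\Kk$ be an oriented tame atlas with an admissible metric. We recall the parts of the definitions in \cite[\S6.2, \S7.1, \S7.3]{MW} that we need.

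Let $\pi:\bigsqcup_IU_I\to|\Kk|$ be the quotient by the equivalence relation generated by $u\sim\phi_{IJ}(u)$. An {\bf admissible metric} on $|\Kk|$ pulls back to a metric on each $U_I$ that induces its topology. We give $|\Kk|$ the metric topology. Then each $\pi|_{U_I}$ is an embedding, each $\phi_{IJ}$ is isometric, and $\pi$ identifies $X$ with a subspace of $|\Kk|$.

A {\bf tame} atlas is additive, so we can regard all $E_I$ as subspaces of $\bigoplus_iE_i$ and all $\hphi_{IJ}$ as inclusions. It also satisfies
\begin{equation}\label{eq:tame}
\im\phi_{IJ}=s_J^{-1}(E_I)\qquad\text{for } I\subset J.
\end{equation}
It follows that for $I\subset J$, $u\in U_I$ and $v\in U_J$,
\begin{equation}\label{eq:equiv}
\pi(u)=\pi(v)\quad\Longrightarrow\quad u\in U_{IJ}\ \text{ and }\ v=\phi_{IJ}(u).
\end{equation}
Indeed, the sections take equal values at equivalent points, so $s_J(v)\in E_I$. Hence $v=\phi_{IJ}(u')$ for some $u'$, and $u'=u$ because $\pi|_{U_I}$ is injective.

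A {\bf nested reduction} consists of open sets $C_I\subset V_I\subset U_I$, each precompact in the next. The set $\pi(\Cc):=\bigcup_I\pi(C_I)$ contains $X$, and $\pi(V_I)$ meets $\pi(V_J)$ only if $I\subset J$ or $J\subset I$. Write $B_\eta(\cdot)$ for the open $\eta$-neighbourhood within a domain. For a fixed small $\delta>0$ and real $k\geq0$ put
$$
V_I^k:=B_{2^{-k}\delta}(V_I),\qquad N^k_{JI}:=V_J^k\cap\phi_{IJ}(V_I^k\cap U_{IJ}),\qquad \eta_k:=2^{-k}(1-2^{-1/4})\delta .
$$
A {\bf strongly adapted perturbation} $\nu$ consists of smooth maps $\nu_J:V_J^{|J|}\to E_J$. Its definition includes the following conditions, in which $k=|J|$.
\begin{enumerate}
\item[(P1)] $\nu_J\circ\phi_{IJ}=\nu_I$ on $V_I^k\cap\phi_{IJ}^{-1}(V_J^k)$ for $I\subsetneq J$.
\item[(P2)] $s_J+\nu_J$ is transverse to $0$.
\item[(P3)] $\nu_J$ maps $B_{\eta_k}(N^k_{JI})$ into $E_I$ for $I\subsetneq J$.
\item[(P4)] $\|\nu_J\|<\|s_J\|$ at all points of $V_J^{k+1}$ outside
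$$
\bigcup_{K\supset J}\phi_{JK}^{-1}(C_K)\ \cup\ \bigcup_{I\subsetneq J}B_{\eta_{k+1/2}}\bigl(N^{k+3/4}_{JI}\bigr).
$$
\end{enumerate}
The {\bf perturbed zero set} $Z_\nu\subset|\Kk|$ is the union of the images of the zero sets of the maps $(s_I+\nu_I)|_{V_I}$. These local zero sets serve as its charts. They are oriented as in Section~\ref{ss:det}, using the orientation $o_I$ of $\lm\rT U_I\otimes(\lm E_I)^*$.

\subsection{Identification of the classes}\label{ss:ident}

We show that the homotopy from $s$ to $s+\nu$ is a cobordism in the sense of Definition~\ref{def:cob}.

\begin{prop}\label{prop:comp}
For every strongly adapted perturbation $\nu$, the set $Z_\nu$ is a closed oriented manifold in the class $[\Kk]$. Moreover, there is a compact set $W\subset\pi(\Cc)$ containing $X$ and $Z_\nu$ such that $[X]^\vir_\Kk$ and $[Z_\nu]$ have the same image in $\cH_d(W)$.
\end{prop}

\begin{proof}
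Choose a smooth $\beta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Put $h_I(u,t):=s_I(u)+\beta(t)\nu_I(u)$. Let $Y_I\subset|\Kk|\times[0,1]$ be the image of the zero set of $h_I$ in $V_I\times[0,1]$, and let $Y:=\bigcup_IY_I$. Overlapping sets $\pi(V_I)$ have nested indices, so \eqref{eq:equiv} and (P1) give
\begin{equation}\label{eq:YI}
Y_I=Y\cap\bigl(\pi(V_I)\times[0,1]\bigr).
\end{equation}

\MS\NI{\bf Step 1:} {\it $Y$ is a compact subset of $\pi(\Cc)\times[0,1]$.}

We show by induction on $k=|J|$ that $\pi(v)\in\pi(\Cc)$ whenever $v\in V_J^{k+1}$ and $h_J(v,t)=0$. By (P4), either $v\in\phi_{JK}^{-1}(C_K)$ for some $K$ and we are done, or $v$ lies within $\eta_{k+1/2}$ of $N^{k+3/4}_{JI}$ for some $I\subsetneq J$. In the second case (P3) gives $s_J(v)=-\beta(t)\nu_J(v)\in E_I$, so $v=\phi_{IJ}(u)$ by \eqref{eq:tame}. The distance from $u$ to $V_I$ is less than
$$
\eta_{k+1/2}+2^{-k-3/4}\delta=2^{-k-1/2}\delta .
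$$
Hence $u\in V_I^k\subset V_I^{|I|+1}$, and $h_I(u,t)=0$ by (P1). The induction hypothesis gives $\pi(v)=\pi(u)\in\pi(\Cc)$.

By \eqref{eq:YI}, $Y$ is therefore the union of the images of the compact sets $h_J^{-1}(0)\cap(\ov{C_J}\times[0,1])$.

\MS\NI{\bf Step 2:} {\it Each $Y_I$ is open in $Y$.}

Suppose that points $p_i\in Y\less Y_I$ converge to $(\pi(u),t)$ with $u\in V_I$. By Step~1 we may pass to a subsequence with $p_i=(\pi(v_i),t_i)$, where $J$ is fixed, $h_J(v_i,t_i)=0$, and $v_i\to v$ in $\ov{C_J}\subset V_J$. Then $\pi(v)=\pi(u)$, so $I$ and $J$ are nested and \eqref{eq:equiv} applies.

If $J\subset I$, then $u=\phi_{JI}(v)$, so $\phi_{JI}(v_i)\in V_I$ for large $i$. If $I\subsetneq J$, then $v=\phi_{IJ}(u)\in N^{|J|}_{JI}$. For large $i$, (P3) then gives $s_J(v_i)\in E_I$, so that $v_i=\phi_{IJ}(u_i)$ with $u_i\to u$. In both cases $\pi(v_i)\in\pi(V_I)$ for large $i$, which contradicts \eqref{eq:YI}.

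\MS\NI{\bf Step 3:} {\it The charts $(V_I\times[0,1],E_I,h_I)$ form an oriented cobordism on $Y$.}

Their footprints are the open sets $Y_I$. As coordinate changes we take $\phi_{IJ}\times\id$ on $(V_I\cap\phi_{IJ}^{-1}(V_J))\times[0,1]$. These domains contain $Y_I\cap Y_J$ by \eqref{eq:equiv}, and the sections are intertwined by (P1). Condition (A1) holds because overlapping footprints have nested indices, and (A3) is inherited from $\Kk$.

By (P3), $h_J$ and $s_J$ agree modulo $E_I$ near $Y_I\cap Y_J$. So their derivatives induce the same map from the normal space of $\im\phi_{IJ}$ to $E_J/E_I$. The index condition and the compatibility of the $o_I$ hold on all of $U_{IJ}$, and they involve the sections only through this map. Hence (A2) holds, and the orientations $\p_t\wedge o_I$ are compatible.

\MS
The end of this cobordism at $t=0$ is the restriction of $\Kk$ to the sets $V_I$. By Remark~\ref{rmk:norm}~(i) its classes are those of $\Kk$. The end at $t=1$ is an atlas on $Z_\nu$ whose sections are transverse by (P2). By Remark~\ref{rmk:norm}~(ii), $Z_\nu$ is a closed oriented manifold, and the classes of this end are those of $Z_\nu$. Now apply Proposition~\ref{prop:cob}, and let $W$ be the projection of $Y$ to $|\Kk|$.
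\end{proof}

\begin{proof}[Proof of Theorem B, part (iii)]
In \cite[\S7.5]{MW}, the virtual moduli cycle is defined as the cobordism class of $Z_\nu$, which is $[\Kk]$ by Proposition~\ref{prop:comp}. The virtual fundamental class is defined as the inverse limit of the classes $[Z_{\nu_k}]\in\cH_d(\mathcal W_k;\Q)$. Here the $\mathcal W_k\subset|\Kk|$ are neighbourhoods shrinking to $X$, and $\nu_k$ is strongly adapted to a nested reduction with $\pi(\Cc_k)\subset\mathcal W_k$. By Proposition~\ref{prop:comp}, each $[Z_{\nu_k}]$ is the image of $[X]^\vir_\Kk$. So the limit is the image of $[X]^\vir_\Kk$ in $\cH_d(X;\Q)$.
\end{proof}

\end{document}
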